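# Toric staged trees and Bayesian networks

Claude

*Autonomous unpublished manuscript*

Conjunctive Bayesian networks are known to be toric varieties after a linear change of coordinates. We determine exactly which squarefree staged tree models have this property. These models include all discrete Bayesian networks, with or without structural zeros. The criterion is combinatorial. When it holds, it gives explicit toric coordinates and carries Gröbner bases back to the original coordinates. An ordinary Bayesian network turns out to be toric if and only if no vertex is both an unshielded collider and an unshielded non-collider. We characterize the toric networks that have a quadratic Gröbner basis. We also prove the conjecture of Garcia, Stillman and Sturmfels that the quadratic invariants of every Bayesian network come from conditional independence.

## 1. Introduction

A conjunctive Bayesian network (CBN) describes events, such as mutations, each of which can occur only after its predecessors in a poset. The main algebraic theorem of Beerenwinkel, Eriksson and Sturmfels ([2], Theorem 10 and Corollary 11) says that Möbius inversion turns a CBN into the toric variety of a distributive lattice, and that Hibi's quadrics give a Gröbner basis of its ideal. Here we find the exact extent of this toric structure.

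The question arises as soon as the model is enlarged. A mutation may need only one of two predecessors, it may have several alleles, or its probability may depend on the treatment. Such changes lead to Bayesian networks in which some conditional probabilities vanish and some conditional distributions coincide. All of these are *staged tree models* in the sense of Smith and Anderson [17].

Several sufficient conditions are known. Duarte and Görgen [6] showed that a staged tree is toric in the given coordinates exactly when it is balanced. Balanced trees have quadratic Gröbner bases (Ananiadi and Duarte [1] and Görgen *et al.* [10]), as do decomposable graphical models (cf. Geiger *et al.* [9]). Hollering and Sullivant [12] related CBNs to discrete max-linear networks. Görgen *et al.* [10] found further trees that are toric after a change of coordinates, and conjectured that all Bayesian networks are. Nicklasson [16] proved this when the non-sinks induce a perfect directed graph, gave a counterexample on four binary variables, and asked which networks are toric. Individual models can be tested through their symmetry Lie algebras (Maraj and Pal [15] and Kahle and Vill [13]), and Biaggi *et al.* [4] do so in randomized polynomial time.

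Our main result, Theorem 3, is a necessary and sufficient condition. It contains the theorem of [2], and it can be checked in deterministic time polynomial in the size of the tree. We assume throughout that no stage occurs twice on a path. This always holds for Bayesian networks, and we make no claim about other trees. Our coordinates extend the Möbius transform of [2] and the summation over sinks used in [8, 10, 16]. The proof of necessity compares rank-one matrices of linear forms. Its closest precedent is the study of quadrics of rank four in Nicklasson's counterexample, a technique she credits to Conca.

Section 2 introduces the models and Section 3 proves the criterion. Section 4 turns it into a local condition on a directed graph (Theorem 10). Section 5 proves the conjecture of Garcia *et al.* [8] (Theorem 11) and decides which toric Bayesian networks have quadratic Gröbner bases (Theorem 13).

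## 2. Staged trees

We are given disjoint finite sets called *stages*, each with at least two elements called *labels*. A *staged tree* is a finite rooted tree in which every inner vertex is assigned a stage, and its outgoing edges are labeled bijectively by that stage. Every stage is used, and the tree is *squarefree*: no stage occurs twice on a path from the root.

Each label $\lambda$ has a parameter $\theta_\lambda$, subject to $\sum_{\lambda\in s}\theta_\lambda=1$ for every stage $s$. The parameters generate a polynomial ring over $\mathbb C$ in $n=\sum_s(|s|-1)$ variables, with fraction field $K$. The probability $P_\ell$ of a leaf $\ell$ is the product of the parameters on its path. Let $I\subset\mathbb C[p_\ell]$ be the prime ideal generated by the homogeneous relations among the $P_\ell$. The ideal of all invariants, used in [2], is $I+\langle\sum p_\ell-1\rangle$. The model is *toric* if $I$ is generated by binomials after an invertible linear change of coordinates.

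***Example 1.*** Consider events $1,\dots,n$ in order. Event $e$ is tested if a prescribed non-zero monotone Boolean function of the earlier occurrences is true, and it then occurs with probability $\theta_e$. An untested event does not occur. This gives a staged tree with stages $\{e^0,e^1\}$. A CBN is the case where $e$ is tested once all its predecessors in a poset have occurred.

Similarly, reading the variables of a Bayesian network in a topological order gives a staged tree with one stage for each conditional distribution. Structural zeros delete labels, and deterministic steps are contracted.

We may imagine that a label is drawn in advance from every stage. This gives a point $\omega$ of $\Omega=\prod_s s$, which determines a path to a leaf. Let $S(s)\subseteq\Omega$ be the event that the path meets the stage $s$. It does not depend on the coordinate $\omega_s$. For $\lambda\in s$, let
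$$E(\lambda)=S(s)\cap\{\omega_s=\lambda\}$$
be the event that the path uses $\lambda$.

A polynomial is *multi-affine* if it has degree at most one in the parameters of each stage. We identify such polynomials with functions on $\Omega$, evaluating $\theta_\lambda$ to $1$ if $\lambda$ is a coordinate of $\omega$ and to $0$ otherwise. A function is *sensitive to $s$ at $\omega$* if its value can be changed by changing $\omega_s$ alone. It *involves* $s$ if this happens for some $\omega$. A non-zero product of polynomials is multi-affine if and only if its factors are multi-affine and involve disjoint sets of stages.

A *box* is a subset of $\Omega$ obtained by prescribing the labels of some stages. We identify it with its indicator function, the product of the corresponding parameters. We write $b\lambda$ and $b/\lambda$ for adding and removing a label. Every vertex of the tree is a box, given by the labels on its path, and the leaves partition $\Omega$. A box $b$ *forces* $s$ if $b\subseteq S(s)$.

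The $P_\ell$ form a basis of the space $V$ of functions that are constant on each leaf. This space is closed under pointwise multiplication. A coordinate that the path does not read cannot affect the leaf, so
$$\text{if } f\in V \text{ is sensitive to } s \text{ at } \omega,\text{ then } \omega\in S(s). \tag{1}$$

**Proposition 2.** *The space $F_s=\{f\in K: f\theta_\lambda\in V\text{ for all }\lambda\in s\}$ consists of the functions in $V$ that do not involve $s$ and vanish outside $S(s)$.*

**Proof.** Let $f\in F_s$. Summing over $\lambda$ gives $f\in V$, and $f$ does not involve $s$ because $f\theta_\lambda$ is multi-affine. If $f(\omega)\ne0$, then $f\theta_{\omega_s}$ is sensitive to $s$ at $\omega$, so $\omega\in S(s)$. Conversely, if $f$ is as described, then $f\theta_\lambda$ is constant on the leaves inside $S(s)$ and zero on the others. □

A box is *accessible* if it can be built from the box $\Omega$ by repeatedly adding a label of a new stage that the current box forces. All vertices of the tree are accessible. An accessible box lies in $V$, by Proposition 2, and it forces every stage that it involves.

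## 3. Toric coordinates

An edge of the tree is an *entry edge* for $s$ if its head forces $s$ and its tail does not. Let $\Lambda(s)$ be the set of labels of these edges. We call $s$ *regular* if every edge with a label in $\Lambda(s)$ is an entry edge for $s$.

For $\lambda\in s$, let $\Gamma(\lambda)$ be the set of stages $t$ that have a *witness*. This is an accessible box $c$, forcing $s$ and not involving $s$, such that $c\lambda$ forces $t$ but $c$ does not. We call $\lambda$ *free* if the sets $S(t)$, for $t\in\Gamma(\lambda)$, are pairwise disjoint subsets of $E(\lambda)$.

A *marking* is a choice of at most one label from each stage such that:

- every marked label is free;
- every unmarked stage is regular;
- $S(t)\neq E(\lambda)$ whenever $\lambda$ is a marked label and $t$ is an unmarked stage.

Given a marking, an accessible box $b$ is *standard* if it involves every unmarked stage that it forces, and it has no marked label $\lambda$ for which $b/\lambda$ is accessible.

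Finally, a stage $s$ is *blocked* if for every free label $\lambda\in s$ there is a blocked stage $t$ with $S(t)=E(\lambda)$. This is a recursion on $|S(s)|$. In particular, a stage without free labels is blocked.

**Theorem 3.** *For a squarefree staged tree, the following are equivalent:*

(a) *the model is toric;*

(b) *the tree has a marking;*

(c) *every blocked stage is regular.*

*Given a marking, the linear forms*
$$q_b=\sum_{\ell\subseteq b}p_\ell,\qquad b\text{ standard},$$
*are a system of coordinates. In these coordinates, $I$ is the toric ideal $J$ generated by the binomials $q_{b_1}\cdots q_{b_d}-q_{c_1}\cdots q_{c_d}$ whose two terms have the same multiset of labels. Every reduced Gröbner basis of $J$, rewritten in the $p_\ell$, is a Gröbner basis of $I$ for a suitable term order.*

***Example 4.*** In the first model of Example 1, every $S(t)$ is an increasing event. So $\Gamma(e^0)=\varnothing$, and we may mark all labels $e^0$. The standard boxes are the products $\prod_{e\in g}\theta_e$, where $g$ ranges over the possible sets of occurred events, and $q_g=\sum_{h\supseteq g}p_h$. For a CBN, the $g$ are the order ideals of the poset. Hibi [11] showed that the binomials $q_gq_h-q_{g\cup h}q_{g\cap h}$, with $g,h$ incomparable, form a Gröbner basis of $J$. We recover the toric structure and the quadratic Gröbner basis of [2].

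***Example 5.*** Suppose event 3 requires two independent events 1 and 2. Add a fourth variable whose distribution depends on whether 3 has occurred. Now $3^0$ is not free, but $3^1$ is. Marking $3^1$ and one label in each of the last two stages shows that the model is toric. Without the structural zeros it is not toric, by Theorem 10 below.

**Proof of Theorem 3.** Assume (c). Each unblocked stage has a free label $\lambda$ with $E(\lambda)\neq S(t)$ for all blocked $t$. Marking one such label in each unblocked stage gives (b). Next, we fix a marking and prove the assertions about coordinates, which imply (a).

*Step 1: The standard boxes span $V$.* Let $b$ be accessible. If $b$ forces an unmarked stage $s$ without involving it, write $b=\sum_{\tau\in s}b\tau$. If $b=c\lambda$ with $\lambda\in s$ marked and $c$ accessible, then $c$ forces $s$, and we write $b=c-\sum_{\tau\in s\setminus\{\lambda\}}c\tau$. All new boxes are accessible. Each rule lowers the number of marked labels plus the number of uninvolved unmarked stages, so the rewriting terminates.

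*Step 2: Linear equations.* For a standard box $b$, let $e_\lambda\in\{0,1\}$ record whether $b$ has the label $\lambda$, and put $e_s=\sum_{\lambda\in s}e_\lambda$. Put $\varepsilon_s=1$ if $S(s)=\Omega$ and $\varepsilon_s=0$ otherwise. We claim that
$$e_\lambda=\sum_{t\in\Gamma(\lambda)}e_t\qquad(\lambda\text{ marked}),\tag{2}$$
$$e_s=\varepsilon_s+\sum_{\tau\in\Lambda(s)}e_\tau\qquad(s\text{ unmarked}).\tag{3}$$

Since $\lambda$ is free, $b$ involves at most one stage of $\Gamma(\lambda)$, and it does so only if it has $\lambda$. If $b$ has $\lambda$, repeat the construction of $b$ with $\lambda$ omitted. Since $b/\lambda$ is not accessible, some step fails. The stage added at the first such step lies in $\Gamma(\lambda)$. This proves (2).

For (3), note that $e_s=1$ exactly when $b$ forces $s$. The case $S(s)=\Omega$ is clear. Otherwise, a path has one entry edge for $s$ if it meets $s$, and none if it does not. Every label of $b$ lies on the path of every $\omega\in b$. By regularity, $b$ therefore has at most one label in $\Lambda(s)$, and it forces $s$ if it has one. No stage is contained in $\Lambda(s)$, since a vertex forces $s$ if all its children do. So if $b$ has no label in $\Lambda(s)$, then some $\omega\in b$ has no coordinate in $\Lambda(s)$, and $b$ does not force $s$.

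*Step 3: The ideal.* If $s$ is unmarked, then $\Lambda(s)$ contains no marked label $\lambda$. Otherwise the tail of an entry edge would witness $s\in\Gamma(\lambda)$. Freeness would give $S(s)\subseteq E(\lambda)$ and regularity would give the reverse inclusion, which a marking forbids.

Define the depth of a stage as the largest depth of its vertices. If $s$ is regular and $\tau\in\Lambda(s)$ belongs to $t$, then $s$ is deeper than $t$. Indeed, the edge labeled $\tau$ at a deepest vertex of $t$ is an entry edge for $s$.

Choose one label in each unmarked stage. Solve (3) for these coordinates in order of depth, and then solve (2) for the marked coordinates in order of $|E(\lambda)|$. This expresses $e$ as an affine function of its other $n$ coordinates.

The $\theta_\lambda$ are pairwise non-associate irreducible polynomials. Hence the ratios of standard boxes generate a free abelian group of rank at most $n$. These ratios generate the field $K$, by Step 1 and the identity $\theta_\lambda=c\lambda/c$ at a vertex $c$. A basis of the group is therefore algebraically independent. Up to a common factor, the standard boxes are distinct Laurent monomials in this basis. So they form a basis of $V$, and their ideal of homogeneous relations is $J$.

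*Step 4: Gröbner bases.* This step extends the passage to initial forms in [2]. Let the *weight* of a box be its number of unmarked labels. Given a standard box $b$, walk from the root, taking the label of $b$ where there is one and the marked label elsewhere. We never reach an unmarked stage $s$ that $b$ does not involve. Indeed, by (3), such a stage has $S(s)\neq\Omega$ and no label of $\Lambda(s)$ belongs to $b$, and by Step 3 none is marked.

The walk thus ends at a leaf $\ell(b)\subseteq b$ with the same unmarked labels as $b$. Every other leaf inside $b$ has a further unmarked label where it departs from this path. Hence
$$q_b=p_{\ell(b)}+\text{variables of larger weight}.$$
By (2), $b$ is determined by its unmarked labels, so $b\mapsto\ell(b)$ is a bijection.

Transfer a given term order from the $q_b$ to the $p_{\ell(b)}$. Compare monomials first by degree, then by declaring those of smaller weight to be larger, and finally by the transferred order. The binomials of $J$ are homogeneous for the weight, so rewriting them preserves their leading monomials. As $I$ and $J$ have the same Hilbert function, we obtain a Gröbner basis of $I$.

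It remains to prove that (a) implies (c). Suppose the model is toric and $s$ is blocked but not regular. Lemma 6 below expands a certain box $h_s$ in a distinguished basis. By Lemmas 7 and 8, every term of this expansion vanishes on $h_s$. This is impossible, since $h_s$ takes the value $1$ there. □

For the three lemmas, let $h_s$ be the smallest box containing $S(s)$. Its labels are those common to all vertices of stage $s$. By Proposition 2, $h_s$ divides every element of $F_s$. Put
$$B_s=F_s/h_s,\qquad A_s=\{f\in K:fB_s\subseteq V\},\qquad Z_s=\operatorname{span}(A_sB_s)\subseteq V.$$
The space $F_s$ contains all vertices of stage $s$, so the polynomials in $B_s$ have no common factor. Hence $A_s$ consists of multi-affine polynomials, and no stage is involved in both $A_s$ and $B_s$. In particular, $Z_s\cong A_s\otimes B_s$. Since $h_s\lambda\in A_s$ for all $\lambda\in s$, we also have
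$$h_s\in A_s,\qquad F_s\subseteq Z_s,\qquad B_s=\{f\in K:fA_s\subseteq V\}.$$

**Lemma 6.** *If the model is toric, then $V$ and all the spaces $A_s,B_s$ have bases, whose elements we call characters, with the following property. For each $s$, the products of a character of $A_s$ and a character of $B_s$ are distinct characters of $V$.*

**Proof.** A binomial prime over $\mathbb C$ that contains no variable becomes the kernel of a Laurent monomial map after rescaling the variables (Eisenbud and Sturmfels [7], Section 2). The ideal $I$ is homogeneous and contains no linear form. So there are algebraically independent generators $z_1,\dots,z_n$ of $K$, an element $q\in V$ and a finite set $\mathcal P\subset\mathbb Z^n$ such that the $qz^m$, $m\in\mathcal P$, form a basis of $V$.

We claim that $\mathcal P$ contains every lattice point $m$ of its convex hull. For some $r\geq1$, the $r$th power of $f=qz^m$ is a product of $r$ elements of $V$. Hence $f$ is a polynomial, and it is multi-affine. Substituting the labels of any leaf makes the polynomial $f^r$ constant, so it makes $f$ constant. Thus $f\in V$ and $m\in\mathcal P$.

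Write $B_s=gB'$, where $B'\subset\mathbb C[z^{\pm1}]$ has no common factor, and write $A_s=(q/g)A'$. Then $A'B'\subseteq V/q$, so unique factorization gives $A'\subset\mathbb C[z^{\pm1}]$. Let $z^m$ be a term of some $\alpha\in A'$ and $z^{m'}$ a term of some $\beta\in B'$. The Newton polytope of $\alpha\beta$ is the Minkowski sum of those of $\alpha$ and $\beta$. Hence $m+m'$ lies in the convex hull of $\mathcal P$, and so in $\mathcal P$.

Each of $A_s,B_s$ contains everything that multiplies the other into $V$. It follows that $z^m\in A'$ and $z^{m'}\in B'$. Thus $A'$ and $B'$ are spanned by monomials, which give the required bases. The products are distinct because $Z_s\cong A_s\otimes B_s$. □

Assume for the next two lemmas that the model is toric. For $\alpha\in A_s$ and $\beta\in B_s$, the characters occurring in $\alpha\beta$ are exactly the products of those occurring in $\alpha$ and in $\beta$. Since $Z_t\supseteq F_t$ is spanned by characters, we obtain:
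$$\text{if }\alpha\beta\in F_t\text{ and the character }y\text{ occurs in }\alpha,\text{ then }y\beta\in Z_t.\tag{4}$$

**Lemma 7.** *If $s$ is not regular, then every character $y$ occurring in $h_s\in A_s$ is constant on the box $h_s$.*

**Proof.** There are a stage $t\neq s$, a label $\tau\in t$ and vertices $b,b'$ of stage $t$ such that the edge $b\to b\tau$ is an entry edge for $s$ and $b'\to b'\tau$ is not. The box $c=b\tau$ lies in $F_s$. It also lies in $Z_t$, since $c=(h_t\tau)(b/h_t)$. The argument for (4) therefore shows that $g=y\cdot c/h_s$ lies in $Z_t$.

Let $\psi$ be obtained from $y$ by substituting the labels of $h_s$. Then $g=\psi$ on $c$. The function $\psi$ involves no stage that is involved in $F_s$, and hence none involved in $c$ or in the indicator of $S(s)$.

Suppose $\psi$ is not constant. The pointwise product of $g$ and $c$ is $\psi c\in V$. If $\psi$ did not involve $s$, this product would lie in $F_s$ while involving the stages of $\psi$, which is impossible. So $\psi$ is sensitive to $s$ at some $\omega$, and we may take $\omega\in c$.

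Let $\Sigma$ be the set of stages involved in $B_t$. It contains the stages of $b/h_t$ and $b'/h_t$, and none of those of $h_t\tau$. Fixing the coordinates of $g$ outside $\Sigma$ gives an element of $B_t$. Fixing those inside $\Sigma$ gives an element of $A_t$.

Case 1: $s\in\Sigma$. Fix the coordinates outside $\Sigma$ at their values in $\omega$, obtaining $\beta\in B_t$. Put $f=h_t\beta$ and $d=b$.

Case 2: $s\notin\Sigma$. If $b'$ forced $s$, then $b'$ or its extension by a label of $s$ would be an element of $F_t$ involving $s$. This is impossible, because $s\notin\Sigma$ and $h_t$, which divides $b$, does not involve $s$. Since $b'\to b'\tau$ is not an entry edge, $b'\tau$ does not force $s$ either. Fix the coordinates inside $\Sigma$ at their values in $\omega$, obtaining $\alpha\in A_t$. Put $f=\alpha\cdot b'/h_t$ and $d=b'\tau$.

In both cases, $f\in V$ and $d$ does not force $s$. Overwriting the fixed coordinates sends $d$ into $c$. Hence $f$ agrees on $d$ with the function $\psi'$ obtained from $\psi$ by the same fixing. This function is sensitive to $s$ at $\omega$, and it involves no stage involved in $d$ or in $S(s)$. Take a point of $d\setminus S(s)$ and give it the coordinates of $\omega$ in the stages of $\psi'$. The point remains in $d\setminus S(s)$, and $f$ is sensitive to $s$ there. This contradicts (1). □

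**Lemma 8.** *If $s$ is blocked, then no character occurring in $h_s\in A_s$ is a non-zero constant on the box $h_s$.*

**Proof.** We use induction on $|S(s)|$. Suppose $y$ is such a character. Since $h_s=\sum_{\lambda\in s}h_s\lambda$, it occurs in some $h_s\lambda$.

If $c$ is a witness for $t\in\Gamma(\lambda)$, then $c\in F_s$ and $c\lambda\in F_t$. By (4), $y\cdot c/h_s\in Z_t$. Hence
$$Z_t\text{ contains a function with no zero on }c.\tag{5}$$
As $s$ is blocked, one of three cases applies.

Case 1: Some $t\in\Gamma(\lambda)$ has $S(t)\not\subseteq E(\lambda)$. Let $c$ be its witness. The box $h_t$ divides $c\lambda$ and does not have $\lambda$, so it divides $c$. At a point of $c\setminus S(t)$, all of $F_t$ vanishes and $h_t=1$. Hence $B_t$ and $Z_t$ vanish there, contrary to (5).

Case 2: All $t\in\Gamma(\lambda)$ have $S(t)\subseteq E(\lambda)$, but some path meets two of them, first $t'$ and then $t$. Let $b$ be the vertex of stage $t$ on this path, and let $c$ be a witness for $t$. The box $c$ does not force $t'$, since it does not involve $s$. So neither $c$ nor $h_t$ involves $t'$. Thus the box $\beta=b/h_t\in B_t$ involves $t'$. It does not involve $s$, because $h_t$ has $\lambda$.

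Suppose $\alpha\in A_t$ and $\alpha(\omega)\neq0$. After we overwrite $\omega$ with the labels of $\beta$, the function $\alpha\beta\in V$ is sensitive to $t'$. By (1), the new point lies in $S(t')\subseteq E(\lambda)$, so $\omega_s=\lambda$. Therefore $A_t$ and $Z_t$ vanish wherever $\omega_s\neq\lambda$, contrary to (5).

Case 3: $E(\lambda)=S(t)$ for a blocked stage $t$. Then $h_t=h_s\lambda$. No element of $F_s$ involves $t$, since it would then be sensitive to $t$ at a point with $\omega_s\neq\lambda$. Hence $\theta_\lambda F_s\subseteq F_t$, that is, $B_s\subseteq B_t$.

Let $\beta$ be a character of $B_s$. Then $y\beta$ occurs in $h_t\beta$. So $y\beta=y'\beta'$, where $y'$ occurs in $h_t\in A_t$ and $\beta'\in B_t$. Substitute the labels of $h_s$. This leaves $\beta$ and $\beta'$ unchanged and turns $y'$ into a non-zero multiple of $\beta/\beta'$. As $y'$ involves no stage of $B_t$, it must become a non-zero constant. Since $h_t\subseteq h_s$, this contradicts the induction hypothesis. □

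The criterion leads to the following procedure.

***Algorithm 9 (Deciding whether a staged tree is toric).***

INPUT: A squarefree staged tree.

OUTPUT: A marking, or the answer that the model is not toric.

STEP 1: Find the entry edges and the regular stages.

STEP 2: For each stage $s$ and leaf $\ell\subseteq S(s)$, greedily build an accessible box from as many labels of $\ell$ as possible, avoiding $s$. Compute the sets $\Gamma(\lambda)$, $\lambda\in s$, using these boxes as candidate witnesses.

STEP 3: Find the blocked stages recursively. If one is not regular, the model is not toric. Otherwise, output the marking from the proof of Theorem 3.

The candidates in Step 2 suffice. If $c$ is a witness for $t$, choose a leaf in $c\setminus S(t)$. The box built from this leaf has all the labels of $c$ and is again a witness. Forcing is tested by inspecting the leaves that meet a box, so the running time is polynomial in the size of the tree.

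## 4. Application to Bayesian networks

From now on, $G$ is a directed acyclic graph with a fixed topological order. Each vertex is a variable with finitely many states $0,1,\dots$, at least two, and the conditional probabilities are unrestricted. The *family* of $v$ is $\mathrm{fam}(v)=\mathrm{pa}(v)\cup\{v\}$. A set of vertices is *ancestral* if it contains the parents of its members.

We call $v$ a *collider* if it has two non-adjacent parents. We call $v$ *simple* if each child of $v$ is adjacent to all other neighbors of $v$. Thus $v$ fails to be simple exactly when it is an unshielded non-collider, that is, the middle vertex of an induced path $u\to v\to w$ or $u\leftarrow v\to w$.

**Theorem 10.** *A Bayesian network is toric if and only if every collider is simple.*

In particular, the answer is independent of the numbers of states, and it can be read from the induced subgraphs with at most five vertices. Nicklasson's sufficient condition [16] is that every collider is a sink.

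**Proof.** The stages are the pairs $(v,a)$, where $a$ is an assignment to $\mathrm{pa}(v)$. The accessible boxes are the assignments to ancestral sets. Such a box forces $(v,a)$ exactly when it extends $a$.

If $v$ has parents, the entry edges for $(v,a)$ are those that read its last parent $u$ and complete the assignment $a$. Their labels record only the values on $\mathrm{fam}(u)$. This gives:

(i) The stages of $v$ are regular if and only if $\mathrm{pa}(v)=\varnothing$ or $\mathrm{pa}(v)\subseteq\mathrm{fam}(u)$.

Call a child $w$ of $v$ a *first child* if none of its other parents is a descendant of $v$. Every child is a first child or a descendant of one. A label $\lambda$ of $v$ is an assignment to $\mathrm{fam}(v)$, and $\Gamma(\lambda)$ consists of the stages of first children that are compatible with it. This gives:

(ii) A label of $v$ is free if and only if $v$ is a sink, or $v$ has exactly one first child $w$ and $\mathrm{fam}(v)\subseteq\mathrm{pa}(w)$.

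Each child $w$ of a simple collider $v$ satisfies $\mathrm{fam}(v)\subseteq\mathrm{pa}(w)$, so it is a collider. By induction:

(iii) If $v$ is a collider and all colliders from $v$ onward are simple, then the descendants of $v$ are pairwise adjacent, and each has all of $\mathrm{fam}(v)$ among its parents.

Suppose every collider is simple. Mark the state $0$ in each stage of each collider. These labels are free by (ii), and the other stages are regular by (i). If $S(t)=E(\lambda)$ for a marked $\lambda$, then $t$ belongs to a child of a collider and so is marked. We have a marking, and the model is toric.

Otherwise, let $v$ be the last collider that is not simple. If its labels were free, its unique first child would be a collider, and (iii) for that child would make $v$ simple. So all stages of $v$ are blocked.

Let $w$ be the earliest collider all of whose stages are blocked, and suppose they are regular. By (i), $\mathrm{pa}(w)\subseteq\mathrm{fam}(u)$ for its last parent $u$. Then $u$ is a collider and $w$ is a first child of $u$. Either $u$ has no free labels, or (ii) gives $\mathrm{pa}(w)=\mathrm{fam}(u)$. In the latter case, each $E(\lambda)$ for a label of $u$ equals $S(t)$ for a stage of $w$. In both cases all stages of $u$ are blocked, contrary to the choice of $w$. So the stages of $w$ are blocked and not regular, and the model is not toric by Theorem 3. □

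## 5. Quadratic invariants of Bayesian networks

For an assignment $x$ to an ancestral set $C$, let $p_x$ be the linear form giving its marginal probability. Its image in the parameter ring is
$$P_x=\prod_{v\in C}\theta_v(x_v\mid x_{\mathrm{pa}(v)}).$$
The *moral graph* of $C$ joins two vertices when they lie in the family of a common member of $C$.

Suppose $x,y$ are assignments to $C$ and $P_xP_y=P_{x'}P_{y'}$. By unique factorization, $x',y'$ are also assignments to $C$, and the two unordered pairs have the same restriction to every family. Consequently:

(∗) The pair $x',y'$ arises from $x,y$ by exchanging values on a union of connected components of $\{v:x_v\neq y_v\}$ in the moral graph of $C$.

Let $I_{\mathrm{global}}\subseteq I$ be the ideal generated by the $2\times2$ minors that express the d-separation statements of $G$. The following theorem is Conjecture 7 of Garcia *et al.* [8]. Nicklasson [16] proved it when every collider is a sink.

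**Theorem 11.** *For every Bayesian network, the quadrics in $I$ generate $I_{\mathrm{global}}$.*

**Proof.** For sets whose union is an ancestral set $C$, d-separation is equivalent to separation in the moral graph of $C$ (Lauritzen [14], Proposition 3.25). So in the situation of (∗), the quadric $p_xp_y-p_{x'}p_{y'}$ lies in $I_{\mathrm{global}}$.

Call a pair of assignments $x,y$ to $C$ *reduced* if no sink $v$ of $C$ has $x_v=y_v=0$. If such a sink exists, then $p_xp_y$ equals the corresponding product on $C\setminus\{v\}$, minus the products with all other values of $(x_v,y_v)$. This lowers the number of vertices with values $(0,0)$. Hence the products $p_xp_y$ of reduced pairs span all quadratic forms. Two of them with the same image are congruent modulo $I_{\mathrm{global}}$. Their distinct images are linearly independent by the next lemma, applied with $D=\varnothing$. □

**Lemma 12.** *Let $\alpha$ be an assignment to a set $D$ of vertices. Let $\mathcal M(\alpha)$ be the set of polynomials $P_xP_y$, where $x,y$ are assignments to a common ancestral set $C\supseteq D$ such that $\alpha_u\in\{x_u,y_u\}$ for $u\in D$, and $(x_u,y_u)\neq(0,0)$ for every sink $u$ of $C$ outside $D$. Then $\mathcal M(\alpha)$ is linearly independent.*

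**Proof.** We use induction on the number of vertices. Delete a sink $v$ of $G$. Write $\mathcal M'$ for the sets of the smaller graph and $\alpha'$ for the restriction of $\alpha$. Every element of $\mathcal M(\alpha)$ factors uniquely as $\varphi m$, where $\varphi$ collects the parameters of $v$.

If $\varphi=1$, then $m\in\mathcal M'(\alpha')$. If $\varphi=\theta_v(k\mid a)\theta_v(l\mid b)$, then $m\in\mathcal M'(\alpha^a)$, where $\alpha^a$ equals $a$ on $\mathrm{pa}(v)$ and $\alpha'$ elsewhere. Moreover, $m$ and $a$ determine $b$, since $m$ determines each multiset $\{x_u,y_u\}$.

Let $o=0$ if $v\notin D$, and let $o$ be a state other than $\alpha_v$ if $v\in D$. No $\varphi$ has $k=l=o$. Use the $\theta_v(k\mid a)$ with $k\ne o$ as independent variables.

In a linear relation, the linear monomial $\theta_v(k\mid a)$ arises only from the factors $\varphi=\theta_v(k\mid a)\theta_v(o\mid b)$. As $b$ varies, their cofactors $m$ are distinct elements of $\mathcal M'(\alpha^a)$. By induction, all these terms have coefficient zero. The remaining $\varphi$ are distinct monomials, and the induction hypothesis applies to the cofactors of each. □

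A hypergraph is *acyclic* if the graph joining vertices in a common edge is chordal, and every clique of that graph lies in an edge. This property is preserved by restriction to a subset of the vertices.

**Theorem 13.** *For a toric Bayesian network, the following are equivalent:*

(a) *$I$ has a quadratic Gröbner basis in the original coordinates;*

(b) *$I$ is generated by quadrics, that is, $I=I_{\mathrm{global}}$;*

(c) *for every ancestral set $C$, the hypergraph $\{\mathrm{fam}(v):v\in C\}$ is acyclic.*

When every collider is a sink, Nicklasson [16] gave a necessary condition for (b) in terms of induced cycles. We do not classify the quadratic networks that are not toric. Her counterexample is one of them.

**Proof.** Let $U$ be the set of vertices that are not colliders. It is ancestral. For the marking in the proof of Theorem 10, the standard boxes are the assignments to ancestral sets $C\supseteq U$ that are non-zero at each collider which is a sink of $C$. Clearly (a) implies (b).

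*(b) implies (c).* Suppose $C$ violates (c). Its moral graph has a vertex set $W$ that is either a chordless cycle of length at least four, or a minimal clique contained in no family of $C$. Every vertex of $W$ lies in two incomparable families. The families containing a collider form a chain by (iii), so $W\subseteq U$.

The family of a vertex of $U\setminus C$ meets $C$ in a clique of $G$, which lies in the family of its last vertex. We may therefore enlarge $C$ to contain $U$.

Consider assignments to $C$ that equal $1$ outside $W$. In the clique case, allow all $0/1$ vectors on $W$ and divide them by the parity of their sum. In the cycle case, allow the $0/1$ vectors $(a,b,c,\dots,c)$ around the cycle and divide them by the parity of $a+b+c$.

The even and odd classes have the same marginals on each family, so they give a binomial in $J$. Any two even assignments differ on a connected set of the moral graph. By (∗), no term of a non-zero quadratic binomial of $J$ divides the even monomial. Hence $J$ is not generated by quadrics.

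*(c) implies (a).* We use a more flexible description of the standard boxes. A *system* on $U$ is a rooted forest, with its roots at the top, together with the following data.

- Every node has a *scope* contained in $U$, and scopes increase weakly toward the roots.
- Every node has a finite set of *symbols*. Each symbol carries an assignment to the scope, called its *context*.
- Some nodes are *mandatory*.

A *row* is a set of symbols at distinct, pairwise incomparable nodes, with compatible contexts, that has a symbol at or above each mandatory node. The ideal of the system has one variable for each row. It is generated by the homogeneous binomials whose terms have the same multiset of symbols.

For our network, each $v\in U$ is an isolated mandatory node, whose symbols are the assignments to $\mathrm{fam}(v)$. Each collider $v$ is placed directly below its first child, if it has one. Its symbols are the assignments to $\mathrm{fam}(v)$ with $x_v\neq0$. The scope of any $v$ is $\mathrm{fam}(v)\cap U$, and contexts are given by restriction.

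By (iii), the subtree at a collider $v$ is $\mathrm{fam}(v)\setminus U$. Thus the rows correspond to the standard boxes. Associate with each symbol the product of the parameters that it specifies on its subtree. These products are multiplicatively independent, by triangularity, and each box is the product over its row. So the ideal of the system is $J$.

Let $r_1,r_2$ be siblings, or two roots, such that the scope of $r_1$ lies in that of $r_2$. To *merge* them, place $r_1$ directly below $r_2$. Replace the symbols $\sigma$ of $r_2$ by the pairs $(\sigma,\kappa)$, where $\kappa$ is the part in the subtree of $r_1$ of some row containing $\sigma$. Give such a pair the context of $\sigma$.

The contexts in $\kappa$ are restrictions of that of $\sigma$, so the old and new rows correspond bijectively. By Lemma 14 below, it suffices to find a quadratic Gröbner basis after merging. Merging preserves the scopes and the mandatory nodes, and it increases the number of comparable pairs of nodes.

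The mandatory scopes, together with the scopes of any set $T$ of colliders, form an acyclic hypergraph. To see this, apply (c) to $U\cup\bigcup_{v\in T}\mathrm{fam}(v)$ and restrict to $U$. If $U\ne\varnothing$, take $z$ and $M$ from Lemma 15 below, and let $m$ be a mandatory node with scope $M$.

Suppose a node whose scope contains $z$ is incomparable with $m$. Then these two nodes lie at or below two siblings or two roots. Their scopes both contain $z$, and one contains $M$, so they are nested and we can merge. After finitely many merges, every node whose scope contains $z$ is comparable with $m$.

Nodes strictly below $m$ are never used in a row, and those at or above $m$ form a chain. So compatibility at $z$ imposes no condition. We may delete $z$ from all scopes and contexts without changing the rows, and the acyclicity hypothesis persists.

Repeating this makes $U$ empty. We can then merge until the forest is a chain. Each row now has at most one symbol, so the ideal is zero. Hence $J$ has a quadratic Gröbner basis, and Theorem 3 gives (a). □

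**Lemma 14.** *If the ideal $J'$ of a merged system has a quadratic Gröbner basis, then so does the ideal $J\supseteq J'$ of the system before the merge.*

**Proof.** List the symbols in the subtree of $r_1$ as $\pi_1,\pi_2,\dots$, with symbols at higher nodes first. Order the pairs $(\sigma,\kappa)$ first by $\sigma$, in any fixed order, and then lexicographically by the indicator vector of $\kappa$.

Among monomials of equal degree, declare one to be smaller if its decreasing list of pairs is lexicographically larger. Break ties by the term order for $J'$. This defines a term order, and it preserves the leading terms of binomials in $J'$.

Consider a monomial that is divisible by no leading term of a quadratic binomial in $J$. It is standard for $J'$. It therefore suffices to show that its old symbols determine its list of pairs
$$(\sigma^1,\kappa^1)\geq(\sigma^2,\kappa^2)\geq\cdots.$$
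They clearly determine the $\sigma^i$. Let $\pi_j$ be a symbol at a node $e$. We claim that $\pi_j\in\kappa^i$ if and only if:

- $\pi_j$ is compatible with $\sigma^i$;
- $\kappa^i$ has none of $\pi_1,\dots,\pi_{j-1}$ at or above $e$;
- $\kappa^1,\dots,\kappa^{i-1}$ have not used all copies of $\pi_j$.

This rule determines the $\kappa^i$ recursively, and its conditions are clearly necessary.

Suppose they hold but $\pi_j\notin\kappa^i$. A copy of $\pi_j$ then lies in a later row or in a row with no symbol at $r_2$. Exchange the parts of that row and row $i$ in the subtree at $e$. Neither row has a symbol strictly above $e$, and both prescribe the same values on the scope of $e$. So the exchange produces two rows.

Row $i$ gains $\pi_j$ and loses only later symbols. Its new pair is therefore larger than any old pair of the two rows. The exchange is a quadratic binomial whose leading term divides our monomial, a contradiction. □

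The last lemma is a variant of the nest point theorem of Brouwer and Kolen [5].

**Lemma 15.** *Let $H_0,H_1$ be families of subsets of a finite set $U\neq\varnothing$, with $H_0$ covering $U$. Suppose $H_0\cup H'$ is acyclic for every $H'\subseteq H_1$. Then there are $M\in H_0$ and $z\in M$ such that every member of $H_0\cup H_1$ containing $M$ is comparable with every member containing $z$.*

**Proof.** We show that $z$ can also be chosen outside a prescribed set $N\neq U$ that is a member or is empty. We use induction on $|U|+|H_1|$. If $U\in H_0$, take $M=U$ and any $z\notin N$. If $U\in H_1$, delete this member and apply the induction hypothesis.

Otherwise there are at least two maximal members. The maximal edges of an acyclic hypergraph can be arranged in a tree such that those containing any given vertex form a subtree (Beeri *et al.* [3]). Choose a leaf $L$ of this tree such that $N$ lies in a different maximal member, and let $L'$ be its neighbor.

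Apply the induction hypothesis to the restrictions to $L$, with prescribed member $L\cap L'$. The resulting $z\in L\setminus L'$ lies in no other maximal member. Hence $z\notin N$, and all members containing $z$ equal their restrictions to $L$. □

## References

[1] Ananiadi, L. and Duarte, E. (2021). Gröbner bases for staged trees. *Algebr. Stat.* **12** 1–20.

[2] Beerenwinkel, N., Eriksson, N. and Sturmfels, B. (2007). Conjunctive Bayesian networks. *Bernoulli* **13** 893–909.

[3] Beeri, C., Fagin, R., Maier, D. and Yannakakis, M. (1983). On the desirability of acyclic database schemes. *J. ACM* **30** 479–513.

[4] Biaggi, B., Draisma, J., Gesmundo, F., Maraj, A. and Mišinová, M. (2026). Computing the continuous symmetries of a parametrized variety. arXiv:2607.02676.

[5] Brouwer, A.E. and Kolen, A.W.J. (1980). A super-balanced hypergraph has a nest point. Report, Mathematisch Centrum, Amsterdam.

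[6] Duarte, E. and Görgen, C. (2020). Equations defining probability tree models. *J. Symbolic Comput.* **99** 127–146.

[7] Eisenbud, D. and Sturmfels, B. (1996). Binomial ideals. *Duke Math. J.* **84** 1–45.

[8] Garcia, L.D., Stillman, M. and Sturmfels, B. (2005). Algebraic geometry of Bayesian networks. *J. Symbolic Comput.* **39** 331–355.

[9] Geiger, D., Meek, C. and Sturmfels, B. (2006). On the toric algebra of graphical models. *Ann. Statist.* **34** 1463–1492.

[10] Görgen, C., Maraj, A. and Nicklasson, L. (2022). Staged tree models with toric structure. *J. Symbolic Comput.* **113** 242–268.

[11] Hibi, T. (1987). Distributive lattices, affine semigroup rings and algebras with straightening laws. *Adv. Stud. Pure Math.* **11** 93–109.

[12] Hollering, B. and Sullivant, S. (2021). Discrete max-linear Bayesian networks. arXiv:2102.03426.

[13] Kahle, T. and Vill, J. (2024). Efficiently deciding if an ideal is toric after a linear coordinate change. arXiv:2408.14323.

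[14] Lauritzen, S.L. (1996). *Graphical Models*. Oxford: Clarendon Press.

[15] Maraj, A. and Pal, A. (2023). Symmetry Lie algebras of varieties with applications to algebraic statistics. arXiv:2309.10741.

[16] Nicklasson, L. (2022). Toric and non-toric Bayesian networks. arXiv:2208.06294.

[17] Smith, J.Q. and Anderson, P.E. (2008). Conditional independence and chain event graphs. *Artificial Intelligence* **172** 42–68.
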